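\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{cite}

\newcommand{\Arr}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Simplicial Extensions of Pseudoline Arrangements\\ and Exponentially Many Cubic Partial Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every simple arrangement of $n$ pseudolines can be made simplicial by adding $O(n^2)$ pseudolines, and that there are $2^{\Theta(n^2)}$ simplicial arrangements of at most $n$ pseudolines. It follows that there are $2^{\Theta(v)}$ planar cubic partial cubes with at most $v$ vertices, and that the partial cube dual to any simple arrangement is a contraction of a cubic one.
\end{abstract}

\section{Introduction}

A graph is a {\em partial cube} if it has a distance-preserving embedding into a hypercube. Such graphs are abundant, but {\em cubic} (3-regular) ones have been hard to find, and their classification is a long-standing problem~\cite{KlaShp,Marc}. Their main source is a construction of Eppstein~\cite{Epp}, which turns each {\em simplicial} arrangement of pseudolines in the projective plane, one in which all cells are triangles, into a planar cubic partial cube. In this way he obtained ten infinite families.

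Simplicial arrangements have themselves appeared to be scarce. For straight lines, three infinite families and about a hundred sporadic examples are known~\cite{Gru09,Cun,Sil}. It is conjectured that there are only finitely many sporadic examples, and Panov and Tahar~\cite{PanTah} proved this for arrangements with linearly many double points. For pseudolines, Gr\"unbaum~\cite{Gru72} reported seven further infinite families. Berman~\cite{Ber}, developing a kaleidoscope method of Eppstein, constructed and classified families with dihedral symmetry, and Cuntz~\cite{Cun} enumerated all examples with at most 27 pseudolines. The infinite families in these works are all built on the symmetries of a regular polygon. One might therefore hope for a catalog of all simplicial pseudoline arrangements, or at least expect them to be far less numerous than arbitrary arrangements.

We show that neither is the case. Every simple arrangement of $n$ pseudolines is a subarrangement of a simplicial arrangement of $O(n^2)$ pseudolines, and $O(n)$ pseudolines suffice if it has a wiring diagram of linear depth (Theorem~\ref{thm:extend}). We deduce that there are $2^{\Theta(n^2)}$ simplicial arrangements of at most $n$ pseudolines (Theorem~\ref{thm:count}). Up to the constant in the exponent, this is the number of all pseudoline arrangements~\cite{Knu92}. In the same sense, planar cubic partial cubes are as numerous as all planar graphs (Theorem~\ref{thm:cubes}). We know of no earlier extension theorem of this kind, and of no earlier exponential lower bound for either class.

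Our construction draws the given arrangement along the horizontal lines of a square grid on a M\"obius band, and triangulates the grid with two families of diagonal curves. When a quarter of the diagonals are left out, there is enough slack to make two adjacent horizontal lines cross by a local change that keeps all cells triangular. We first describe this change, and then build a band in which it can be made in every row. Finally we close the band with a disk, in which the vertical and diagonal curves make their remaining crossings. The disk is a kaleidoscope in the sense of~\cite{Ber,LPS}, and like several of Gr\"unbaum's families it is formed from two concentric polygons. The local change and the band are the new ingredients.

\section{Preliminaries}

A {\em pseudoline} is a noncontractible simple closed curve in the real projective plane. An {\em arrangement} is a finite set of pseudolines, not all through one point, in which every two have exactly one common point and cross there. The {\em multiplicity} of a vertex is the number of pseudolines through it, and an arrangement is {\em simple} if all multiplicities are two. We identify arrangements whose cell complexes are isomorphic.

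Lift an arrangement $\Arr$ to the sphere, and let $C_\Arr$ be the planar dual of the resulting graph. Eppstein~\cite{Epp} showed that $C_\Arr$ is a partial cube, which is cubic when $\Arr$ is simplicial. Its edges fall into {\em Djokovi\'c classes}, according to the hypercube coordinate that changes along them, and there is one class for each pseudoline. The graph $C_\Arr$ determines $\Arr$ up to isomorphism~\cite{BEZ}.

A {\em wiring diagram} consists of $k$ wires that run from left to right on $k$ horizontal tracks, in a sequence of {\em rounds}. In each round some disjoint pairs of wires on adjacent tracks cross and exchange tracks. No two wires may cross twice, and the diagram is {\em complete} if every two wires cross. Its {\em depth} is the number of rounds. Gluing the ends of a complete diagram with a half twist, and attaching a disk to the resulting M\"obius band, gives a simple arrangement. Every simple arrangement of $k$ pseudolines arises in this way~\cite{Goo}, from a diagram of depth at most $\binom k2$.

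\begin{lemma}
\label{lem:sort}
Any wiring diagram with $k$ wires can be completed by appending $k$ rounds.
\end{lemma}

\begin{proof}
Sort the wires into the reverse of their initial order by odd-even transposition sort, which takes $k$ rounds~\cite[Section 5.3.4]{Knu98}. It exchanges two adjacent wires only when they have not yet crossed. \qed
\end{proof}

\section{Crossing Two Wires in a Triangulated Grid}

Draw all the horizontal and vertical lines of the integer grid. We use three kinds of tile, each of which is divided into triangles by the grid and by its own diagonals:
\begin{itemize}
\item a unit square, with one or both of its diagonals;
\item a {\em domino}, which is a $2\times1$ or $1\times2$ rectangle with its two diagonals;
\item a {\em switch}, which is a $2\times1$ rectangle with no diagonals, whose middle edge is contracted to a point.
\end{itemize}
Here the {\em middle edge} of a rectangle is the grid edge between its two unit squares. We call a diagonal {\em rising} or {\em falling} according to the sign of its slope. A {\em pattern} is a tiling of the plane, or of a horizontal strip, such that at each interior grid point a rising diagonal arrives from below if and only if one leaves upwards, and the same holds for falling diagonals. The two ends of a contracted edge count as one point in this rule.

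The diagonals of a pattern link up into {\em rising curves} and {\em falling curves}. The horizontal edges link up into {\em wires}, two of which exchange heights at each switch. Together with the vertical lines, these curves all cross wherever they meet. At most five of them pass through any vertex, no two rising curves meet, and no two falling curves meet. When using coordinates we leave the middle edge of a switch uncontracted, and let the curves through the switch run along it.

For sets $I$ and $J$ of even integers, let $P(I,J)$ consist of all the diagonals of unit squares except for those on the lines $x-y\in I$ and $x+y\in J$. The omitted lines cross only at grid points, so every square keeps a diagonal and $P(I,J)$ is a pattern. Let $U=P(4\mathbb Z,4\mathbb Z)$ and $R=[-6,6]\times[-1,8]$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\clip (-7.03,-2.03) rectangle (7.03,9.03);
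\foreach \sg in {1,-1} {
 \begin{scope}[xscale=\sg]
  \fill[black!12] (3,0) rectangle (5,1);
  \fill[black!12] (5,1) rectangle (6,3);
  \fill[black!12] (3,3) rectangle (5,4);
  \fill[black!12] (1,5) rectangle (2,7);
  \fill[black!12] (0,7) rectangle (1,8);
  \fill[black!40] (0,-1) rectangle (1,0);
 \end{scope}}
\draw[black!55] (-7,-2) grid (7,9);
\foreach \sg in {1,-1} {
 \begin{scope}[xscale=\sg]
  \foreach \qq in {-15,-14,-13,-11,-10,-9,-6,-3,-2,-1,2,5,6,7}
    {\draw (\qq-2,-2) -- (\qq+9,9);}
  \draw[very thick] (1,-2)--(3,0)--(5,1)--(6,3)--(7,4);
  \draw[very thick] (-1,-2)--(0,-1)--(0,0)--(3,3)--(5,4)--(7,6);
  \draw[very thick] (-7,-2)--(-5,0)--(-3,1)--(1,5)--(2,7)--(4,9);
  \draw[very thick] (-7,0)--(-6,1)--(-5,3)--(-3,4)--(-2,5)--(-1,7)--(1,8)--(2,9);
 \end{scope}}
\end{tikzpicture}
\caption{The pattern of Lemma~\ref{lem:switch}, in the window $[-7,7]\times[-2,9]$. The rerouted curves are thick, the dominoes are light gray, and the switch, whose middle edge is still to be contracted, is dark gray.}
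\label{fig:switch}
\end{figure}

\begin{lemma}
\label{lem:switch}
The pattern $U$ can be changed inside $R$ into a pattern whose only switch is $[-1,1]\times[-1,0]$, in such a way that every rising or falling curve enters and leaves $R$ at the same points as before.
\end{lemma}

\begin{proof}
On each of the following four rising lines, replace the segment between the first and last listed points by the polygonal path through the listed points:
\[
\begin{array}{ll}
x-y=3: & (3,0),\ (5,1),\ (6,3);\\
x-y=1: & (0,-1),\ (0,0),\ (3,3),\ (5,4);\\
x-y=-5: & (-5,0),\ (-3,1),\ (1,5),\ (2,7);\\
x-y=-7:\quad & (-6,1),\ (-5,3),\ (-3,4),\ (-2,5),\ (-1,7),\ (1,8).
\end{array}
\]
Make the mirror-image changes, under $x\mapsto-x$, to the falling lines (Figure~\ref{fig:switch}). The four paths stay between their old lines and the adjacent omitted lines $x-y=4,0,-4,-8$, respectively. They therefore meet neither each other nor any other rising curve.

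The nine segments of slope $2$ or $1/2$ are the rising diagonals of the dominoes
\[
[3,5]\times[0,1],\quad [5,6]\times[1,3],\quad [3,5]\times[3,4],\quad [1,2]\times[5,7],
\]
their four mirror images, and $[-1,1]\times[7,8]$. These dominoes and the switch have disjoint interiors. The two squares of each of them lie along the old line of one path and the adjacent omitted line. So each domino contains no rising curve other than its diagonal, and the switch contains no rising diagonal. The set of these tiles is mirror symmetric, so the same holds for falling curves.

It remains to check that every other square has a diagonal. The other squares that lose a rising diagonal have the lower left corners
\[
\begin{array}{c}
(4,1),\ (1,0),\ (2,1),\ (3,2),\ (-5,2),\ (-1,6),\\
(-4,1),\ (-3,2),\ (-2,3),\ (-1,4),\ (0,5).
\end{array}
\]
Eight of them keep a falling diagonal on one of the unchanged lines $x+y=-2,2,6$. The squares at $(2,1)$ and $(-1,4)$ gain one from the new segment between $(3,1)$ and $(-1,5)$. The square at $(-3,2)$ gains one from the new segment between $(0,0)$ and $(-3,3)$. The squares that lose a falling diagonal are symmetric to these. \qed
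\end{proof}

A {\em box} in a pattern is a translate of $R$, possibly turned upside down, within which the pattern is the corresponding copy of $U$. By Lemma~\ref{lem:switch} we can put a switch into each of any set of disjoint boxes, without changing where the rising and falling curves go.

\section{A Band with Room for Every Crossing}

We need a strip that has a box for every row, including the rows near its boundary. Its diagonal curves must also be displaced by the right amounts to fit the disk of the next section. We achieve both by inserting occasional columns of dominoes.

Fix $N=15$, and let $\eps_i=1$ if $\lfloor i/N\rfloor$ is even and $\eps_i=0$ otherwise. For an odd positive integer $f$, define the even numbers
\[
w=3f(4N-1)-1,\qquad g=f(3N-1).
\]

\begin{lemma}
\label{lem:band}
There is a pattern without switches in the strip $0\le y\le w$ with the following properties.
\begin{enumerate}
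\item[(a)] It is invariant under $x\mapsto x+8N$ and under $y\mapsto w-y$.
\item[(b)] The rising curves meet $y=0$ at $x=4i+\eps_i$, $4i+2$, $4i+3$, and the falling curves meet it at $x=4i-\eps_i$, $4i-2$, $4i-3$, for $i\in\mathbb Z$.
\item[(c)] The rising curve from $(4i+\eps_i,0)$ ends at $(4(i+g)-\eps_{i+g},w)$. Every other rising curve goes from a point $(x,0)$ to $(x+4g-1,w)$.
\item[(d)] For each integer $\rho$ with $0\le\rho<w$, the strip contains a box whose switch would lie in the row $\rho\le y\le\rho+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the pattern $P(\{a_i\},\{b_j\})$ in the whole plane, where
\[
a_i=4i-2\Bigl\lfloor\frac{i}{2N}\Bigr\rfloor,\qquad
b_j=4j-2\Bigl\lfloor\frac{j+N}{2N}\Bigr\rfloor .
\]
Let $\alpha_i$ be the omitted line $x-y=a_i$, and let $\beta_j$ be the omitted line $x+y=b_j$. They cross at height $(b_j-a_i)/2$. These lines cut the plane into tilted rectangles, each side of which is one or two unit diagonals long. For an integer $r$, call the points $\alpha_i\cap\beta_j$ with $i+j=2rN-1$ the {\em joints} of {\em wall} $r$. Two consecutive joints are the top and bottom corners of a rectangle, and the wall is the chain of these rectangles.

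For each $r$, move the part of the plane between walls $r$ and $r+1$ to the right by $r$ units. Each wall becomes one unit wider, and each joint opens into a horizontal unit edge. Make this edge the middle edge of a vertical domino. The domino lies inside the widened wall. Dominoes do not overlap, since consecutive joints differ in height by at least two. The pieces of $\alpha_i$ and the opened joints between them form an infinite path, which we still call $\alpha_i$, and similarly for $\beta_j$. Outside the dominoes, draw every unit diagonal that is not on one of these paths.

The paths meet only at grid points and along middle edges, so every square outside the dominoes has a diagonal. No rising diagonal leaves a grid point upwards exactly when some $\alpha_i$ leaves that point to the right, diagonally or along a middle edge. Likewise, no rising diagonal arrives from below exactly when some $\alpha_i$ arrives from the left. The paths have no ends, so these two conditions are equivalent. The same argument applies to falling diagonals, and we have a pattern in the plane. We claim that its restriction to the strip has the four properties.

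\smallskip
(a) We have $a_{i+2N}=a_i+8N-2$ and $b_{j+2N}=b_j+8N-2$. So translation by $8N-2$ preserves the starting pattern and takes wall $r$ to wall $r+2$. After the walls are widened, this symmetry becomes translation by $8N$. Next let $\kappa=3fN$, an odd multiple of $N$. Then $b_{i+\kappa}=a_i+w$. So the reflection $y\mapsto w-y$ exchanges $\alpha_i$ with $\beta_{i+\kappa}$, and maps each wall to itself.

\smallskip
(b) We have $b_{rN-1}-a_{rN}=-4$ and $b_{rN}-a_{rN-1}=2$. Hence the joints of wall $r$ with $i\ge rN$ have height at most $-2$, and the others have height at least $1$. In particular no domino is cut by $y=0$, or, by (a), by $y=w$. It also follows that, for $rN\le i<(r+1)N$, the paths $\alpha_i$ and $\beta_i$ meet $y=0$ between walls $r$ and $r+1$. They do so at
\[
x=a_i+r=4i+1-\eps_i \quad\text{and}\quad x=b_i+r=4i-1+\eps_i,
\]
respectively. The rising and falling curves pass through the remaining points.

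\smallskip
(c) The path $\alpha_i$ is the reflection of $\beta_{i+\kappa}$, and $\eps_{i+\kappa}=1-\eps_i$. So $\alpha_i$ meets $y=w$ at $x=4(i+\kappa)-\eps_i$. Across the strip its value of $x-y$ thus increases by $4\kappa-1-w=3f$, which means that it passes through $3f$ dominoes. At each domino one rising curve passes from the right of $\alpha_i$ to its left, and rising curves meet $\alpha_i$ nowhere else.

Number the rising curves from left to right, so that curve $3i$ starts at $4i+\eps_i$. On $y=0$, the path $\alpha_i$ is immediately to the right of curve $3i-\eps_i$. On $y=w$ it is therefore immediately to the right of curve $3i+3f-\eps_i$. The point $(4(i+\kappa)-\eps_{i+\kappa},w)$ is the left neighbor of the end of $\alpha_i$ when $\eps_i=0$, and its right neighbor when $\eps_i=1$. In both cases it is the end of curve $3(i+f)$. As $g=\kappa-f$, curve $3i$ ends at $4(i+g)-\eps_{i+g}$. The next two curves start at $4i+2$ and $4i+3$. By (a) and (b) they end at $4(i+g)+1$ and $4(i+g)+2$.

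\smallskip
(d) For an integer $e$, let $c_e=(4N-1)e-2N$. Suppose that $Y\equiv e\pmod 2$ and $|Y-c_e|\le 2N+10$. We first find a copy of part of $U$ centered at height $Y$. Choose integers $i$ and $j'$ with
\[
j'-i=(Y-c_e)/2,\qquad i+j'\in\{2N-1,2N\},
\]
and let $j=j'+2Ne-N$. Since $N=15$, both $i$ and $j'$ lie between $5$ and $25$. Hence $a_p=4p$ for $|p-i|\le4$, and $b_q=4q-2e$ for $|q-j|\le4$. In particular $\alpha_i$ and $\beta_j$ cross at height $Y$. All the sums $p+q$ lie between $6$ and $23$ modulo $2N=30$, so none of these lines cross at a joint. Thus, in coordinates centered at $\alpha_i\cap\beta_j$, the pattern equals $U$ throughout $|x|+|y|\le16$. This region contains an upright box, with its switch just below height $Y$, and an upside-down box, with its switch just above height $Y$.

By (a) we may assume that $\rho<w/2$. If $\rho\ge8$, choose $e$ with $|c_e-\rho|\le2N$, and let $Y$ be whichever of $\rho$ and $\rho+1$ has the parity of $e$. Use the upside-down box if $Y=\rho$, and the upright box otherwise. It lies within $\rho-8\le y\le\rho+9$, and so within the strip. If $\rho\le7$, take $Y=\rho+1$ and the $e\in\{0,1\}$ of the same parity. This is allowed because $c_0=-2N$ and $c_1=2N-1$. The upright box then lies within the strip. \qed
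\end{proof}

\section{A Kaleidoscope Cap}

We now construct the part of the arrangement below the band. It is assembled from the four blocks of Figure~\ref{fig:cap}. Each block has width two, and contains the vertical lines $x=0,1,2$ and the following polygonal paths, which are of two types.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c@{\quad}c@{\quad}l@{\qquad}l}
\hline
block & height & {\em steep} paths & {\em shallow} path\\
\hline
$\mathsf A$ & 6 & $(0,0),(2,6)$ & none\\
 & & $(2,0),(0,6)$ & \\
$\mathsf B$ & 6 & $(0,0),(1,2),(2,6)$ & $(2,0),(1,2),(0,3),(1,4),(2,6)$\\
 & & $(2,0),(1,4),(0,6)$ & \\
$\mathsf C_0$ & 4 & $(0,0),(1,2),(2,4)$ & $(2,0),(1,2),(0,4)$\\
 & & $(2,0),(1,4)$ & \\
$\mathsf C_1$ & 4 & as in $\mathsf C_0$ & $(2,0),(1,2),(0,3),(1,4)$\\
\hline
\end{tabular}
\end{center}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.8,yscale=0.5]
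\begin{scope}
 \foreach \xx in {0,1,2} {\draw[black!55] (\xx,0)--(\xx,6);}
 \draw[dotted] (0,0)--(2,0) (0,6)--(2,6);
 \draw (0,0)--(2,6) (2,0)--(0,6);
 \node at (1,-0.9) {$\mathsf A$};
\end{scope}
\begin{scope}[xshift=3.5cm]
 \foreach \xx in {0,1,2} {\draw[black!55] (\xx,0)--(\xx,6);}
 \draw[dotted] (0,0)--(2,0) (0,6)--(2,6);
 \draw (0,0)--(1,2)--(2,6) (2,0)--(1,4)--(0,6);
 \draw[very thick] (2,0)--(1,2)--(0,3)--(1,4)--(2,6);
 \node at (1,-0.9) {$\mathsf B$};
\end{scope}
\begin{scope}[xshift=7cm]
 \foreach \xx in {0,1,2} {\draw[black!55] (\xx,0)--(\xx,4);}
 \draw[dotted] (0,0)--(2,0) (0,4)--(2,4);
 \draw (0,0)--(1,2)--(2,4) (2,0)--(1,4);
 \draw[very thick] (2,0)--(1,2)--(0,4);
 \node at (1,-0.9) {$\mathsf C_0$};
\end{scope}
\begin{scope}[xshift=10.5cm]
 \foreach \xx in {0,1,2} {\draw[black!55] (\xx,0)--(\xx,4);}
 \draw[dotted] (0,0)--(2,0) (0,4)--(2,4);
 \draw (0,0)--(1,2)--(2,4) (2,0)--(1,4);
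 \draw[very thick] (2,0)--(1,2)--(0,3)--(1,4);
 \node at (1,-0.9) {$\mathsf C_1$};
\end{scope}
\end{tikzpicture}
\caption{The blocks of the cap. Steep paths are thin and shallow paths are thick. The dotted sides are not part of the blocks.}
\label{fig:cap}
\end{figure}

For an integer $t\ge0$ and for $\eps\in\{0,1\}$, form a stack from the following parts, listed from bottom to top:
\begin{enumerate}
\item a block containing only the three vertical lines;
\item a horizontal segment of width two, regarded as steep;
\item $t+1$ copies of $\mathsf A$;
\item a horizontal segment of width two, regarded as shallow;
\item $t$ copies of $\mathsf B$, and then one copy of $\mathsf C_\eps$.
\end{enumerate}
For each integer $i$, place the stack with $\eps=\eps_i$ over the interval $[4i,4i+2]$, and its mirror image over $[4i-2,4i]$, with their tops on the line $y=0$. We call the result the {\em cap}. Its bottom line will later be collapsed to a point. At each vertex strictly between the bottom and top lines we link every edge to the opposite edge, so that all curves through the vertex cross.

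\begin{lemma}
\label{lem:cap}
Once the line $y=0$ is drawn and the bottom line is collapsed, all regions of the cap are triangles. The nonvertical edges form steep arcs and shallow arcs. Each arc consists of a falling half followed by a rising half, which meet at a {\em foot} in the middle of a horizontal segment, and it has both ends on $y=0$. Moreover:
\begin{enumerate}
\item[(a)] The shallow arcs have their feet at the points $x=4i$. The arc with foot $4i$ has its ends at $4(i-t-1)-\eps_{i-t-1}$ and $4(i+t+1)+\eps_{i+t+1}$.
\item[(b)] The steep arcs have their feet at the odd integers, and the two ends of each are $8t+9$ apart. Their right ends are the points $4i+2$ and $4i+3$, and their left ends are the points $4i-2$ and $4i-3$.
\item[(c)] Two rising halves can cross only if one is steep and the other shallow, and then the steep one passes from below to above as $x$ increases. The mirror-image statement holds for falling halves.
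\end{enumerate}
\end{lemma}

\begin{proof}
Each of the four blocks is divided into triangles. The two triangles along the bottom of a block have their third vertex on $x=1$, as do the two along the top of $\mathsf A$ or $\mathsf B$. So where two blocks meet with no segment between them, these triangles merge in pairs into triangles. The lowest regions become triangles when the bottom line is collapsed.

In the interior of a block, two paths that meet cross each other, with one heading left and the other heading right. Now consider a vertex below $y=0$ on a line where $x$ is even. The drawing is symmetric near this vertex. The nonvertical edges on either side of it, read from bottom to top, have one of the type sequences
\[
\begin{array}{c}
\text{(steep, steep)},\qquad \text{(shallow, shallow)},\\
\text{(steep, shallow, steep)},\qquad \text{(steep, shallow, shallow, steep)}.
\end{array}
\]
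Thus opposite edges have the same type, and the arcs cross these lines without turning back. The third sequence occurs only at the points $x=4i$ of the shallow horizontal line, where the horizontal edge continues horizontally. At the other even points of the two horizontal lines, each horizontal edge continues upwards on the other side. This gives the stated shape of the arcs. Two rising halves, or two falling halves, meet only at vertices with the third or fourth sequence, and (c) can be read from these sequences.

The shallow arc with foot $4i$ is horizontal over $[4i-2,4i+2]$. Each of its halves moves outwards by four units in each layer of blocks $\mathsf B$, reaching $4i\pm(4t+2)$. In the last layer it moves by $2+\eps$, where $\mathsf C_\eps$ is the block that it enters. This proves (a).

The steep arc with foot $\sigma$ is horizontal over $[\sigma-1,\sigma+1]$. Each of its halves moves outwards by two units in each of the next $2t+1$ layers, reaching $\sigma\pm(4t+3)$. These two numbers are even and differ by $8t+6$, so one is $0$ and the other is $2$ modulo $4$. In the last layer the former half moves by two more units, and the latter by one. This proves (b). \qed
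\end{proof}

\section{Simplicial Extensions}

\begin{theorem}
\label{thm:extend}
Let $\Arr$ be a simple arrangement of $n$ pseudolines that has a wiring diagram of depth $d$. Then $\Arr$ is a subarrangement of a simplicial arrangement of $O(n+d)$ pseudolines, in which all vertices but one have multiplicity at most five. In particular, every simple arrangement of $n$ pseudolines has a simplicial extension with $O(n^2)$ pseudolines.
\end{theorem}

\begin{proof}
Choose the smallest odd positive $f$ for which $k=w+1=3f(4N-1)$ is at least $n$. Add $k-n$ wires above the diagram of $\Arr$ and apply Lemma~\ref{lem:sort}. This gives a complete diagram on the tracks $0,\dots,w$, of depth $D=d+k$, in which $n$ of the wires form $\Arr$. Let $m=288ND$, and define $t$ by
\begin{equation}
\label{eq:m}
m=8t+8+4g.
\end{equation}
Since $8$ divides $m$, $g$ is even, and $g<k$, the number $t$ is a nonnegative integer.

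\smallskip
{\em The construction.} Take the band of Lemma~\ref{lem:band}. Divide $[0,m]$ into $18D$ intervals of length $16N$, and assign them in order to the rounds of the diagram, eighteen to each round. Assign a crossing between tracks $\rho$ and $\rho+1$ to interval number $\rho\bmod18$ of its round. By parts (a) and (d) of Lemma~\ref{lem:band}, there is a box for this row over the interior of this interval. It lies within $\rho-8\le y\le\rho+9$, so all the chosen boxes are disjoint. Put a switch into each of them by Lemma~\ref{lem:switch}. The wires over $[0,m]$ now form our complete diagram.

The glide reflection $\gamma(x,y)=(x+m,w-y)$ preserves the original band, because $8N$ divides $m$. Repeat the changes under all powers of $\gamma$. Attach the cap with parameter $t$ below the band, and its image under $\gamma$ above the band. By Lemmas~\ref{lem:band}(b) and~\ref{lem:cap}, the ends of the arcs match the ends of the rising and falling curves. The whole drawing is invariant under $\gamma$, and its quotient by $\gamma$ is a M\"obius band. Collapsing the boundary of this band to a point $o$ gives a projective plane. All regions in it are triangles, the curves cross wherever they meet, and at most five pass through any vertex other than $o$.

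\smallskip
{\em The curves are pseudolines.} The vertical lines become $m$ pseudolines through $o$. A wire that starts at $(0,\rho)$ reaches $(m,w-\rho)=\gamma(0,\rho)$, so it closes up after one turn around the M\"obius band.

Next follow an arc of the lower cap from its left end $x_-$ to its right end $x_+$, and continue along a rising curve to $y=w$. We claim that we arrive at $x=x_-+m$. For a steep arc, Lemmas~\ref{lem:band}(c) and~\ref{lem:cap}(b) show that we arrive at
\[
x_++4g-1=x_-+8t+8+4g=x_-+m.
\]
For the shallow arc with foot $4i$, we arrive at $4j-\eps_j$, where by~\eqref{eq:m}
\[
j=i+t+1+g=(i-t-1)+m/4 .
\]
As $2N$ divides $m/4$, we have $\eps_j=\eps_{i-t-1}$, and the claim follows from Lemma~\ref{lem:cap}(a). So this curve also closes up after one turn. We obtain $m$ steep and $m/2$ shallow curves in this way, and call them the {\em diagonal} curves. They account for all remaining edges, since $\gamma$ exchanges rising and falling curves.

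Every nonvertical curve thus lifts to a $\gamma$-invariant curve that runs from left to right. It is therefore a pseudoline, and it crosses each vertical pseudoline exactly once. Since $\gamma$ reverses the vertical order of two such lifts, any two nonvertical pseudolines cross an odd number of times.

\smallskip
{\em Every two pseudolines cross once.} Two vertical pseudolines meet only at $o$. Two wires cross once because the diagram is complete. A diagonal pseudoline passes through the band once, and makes $k$ crossings with wires there, one for each track. It crosses each of the $k$ wires at least once, and hence exactly once.

It remains to consider two diagonal pseudolines. The lift of one with a foot at $x=\sigma$ in the lower cap falls weakly over $[\sigma-m,\sigma]$ and rises weakly over $[\sigma,\sigma+m]$. Feet of the same lift repeat with period $2m$. After exchanging the two pseudolines if necessary, we may choose their feet so that $\sigma<\sigma'\le\sigma+m$. All their crossings are represented over $[\sigma,\sigma+m]$.

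Over $[\sigma,\sigma']$ one lift rises and the other falls, so they cross at most once there. Over $[\sigma',\sigma+m]$ both rise. Rising curves do not meet in the band. By Lemma~\ref{lem:cap}(c), at any crossing of two rising curves in the lower cap, a steep curve passes from below a shallow curve to above it. The same is true in the upper cap, whose rising curves are the images under $\gamma$ of falling ones. Two successive crossings cannot both have this direction, so there is at most one over this interval. The total number of crossings is odd and at most two, so it is one.

We have constructed a simplicial arrangement containing $\Arr$. It has $5m/2+k=O(n+d)$ pseudolines. The last statement of the theorem follows from $d\le\binom n2$. \qed
\end{proof}

\section{Counting Arrangements and Cubic Partial Cubes}

To count simplicial arrangements we apply Theorem~\ref{thm:extend} to many diagrams of linear depth. We take these from the standard construction of many simple arrangements out of three bundles of parallel lines~\cite[Section 6.2]{Mat}. For the upper bounds we use the fact that there are $2^{O(v)}$ unlabeled planar graphs with at most $v$ vertices~\cite{Tur}.

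\begin{theorem}
\label{thm:count}
There are $2^{\Theta(n^2)}$ simplicial arrangements of at most $n$ pseudolines.
\end{theorem}

\begin{proof}
An arrangement $\Arr$ of at most $n$ pseudolines has at most $\binom n2+1$ cells. It is determined by the planar graph $C_\Arr$, which therefore has at most $n^2$ vertices. This gives the upper bound.

For the lower bound, consider the $3r$ lines $y=i$, $y=x+j$, and $y=-x+\ell$, where $1\le i,j,\ell\le r$. Their crossings lie on fewer than $4r$ vertical lines. There is a triple point for every pair $j\equiv\ell\pmod2$, so there are at least $r^2/2$ triple points. Each can be perturbed into a small triangle in two ways, independently of the others, and the crossings near one vertical line can then be made in three rounds. With Lemma~\ref{lem:sort}, this gives at least $2^{r^2/2}$ complete diagrams with $3r$ wires and depth at most $15r$. Any two of them differ in the order in which some wire crosses the others.

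By Theorem~\ref{thm:extend}, each of these diagrams is contained in a simplicial arrangement of at most $Kr$ pseudolines, for an absolute constant $K$. We can recover the crossing orders from that arrangement by specifying, for each wire, its pseudoline and a directed starting edge on it. So one arrangement arises from at most $(2K^2r^2)^{3r}=2^{O(r\log r)}$ of the diagrams. Taking $r=\lfloor n/K\rfloor$ gives $2^{r^2/2-O(r\log r)}=2^{\Omega(n^2)}$ arrangements. \qed
\end{proof}

Straight lines form only $2^{O(n\log n)}$ arrangements of size at most $n$~\cite{Alo,GooPol}. Hence almost all simplicial pseudoline arrangements are nonstretchable.

\begin{theorem}
\label{thm:cubes}
There are $2^{\Theta(v)}$ planar cubic partial cubes with at most $v$ vertices. Moreover, for every simple arrangement $\Arr$ of $n$ pseudolines, $C_\Arr$ can be obtained from a planar cubic partial cube with $O(n^4)$ vertices by contracting Djokovi\'c classes.
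\end{theorem}

\begin{proof}
The upper bound holds for all planar graphs. For the lower bound, apply Theorem~\ref{thm:count} with $n=\lfloor\sqrt v\rfloor$. Its $2^{\Omega(v)}$ arrangements have pairwise nonisomorphic dual graphs, each a planar cubic partial cube with at most $v$ vertices.

For the second statement, let $\Arr'$ be the extension of $\Arr$ given by Theorem~\ref{thm:extend}. Then $C_{\Arr'}$ is a planar cubic partial cube with $O(n^4)$ vertices. Deleting a pseudoline merges the cells on the two sides of each of its edges. In the dual graph this contracts the corresponding Djokovi\'c class, with parallel edges identified. Deleting the pseudolines of $\Arr'\setminus\Arr$ therefore produces $C_\Arr$. \qed
\end{proof}

\section{Conclusions}

We have shown that simplicial pseudoline arrangements contain all simple arrangements, and that their number grows as fast as that of all arrangements, up to a constant in the exponent. So no catalog with polynomially many entries of each size can list them all, and the same is true of cubic partial cubes. We have made no attempt to optimize our constants.

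Our extension theorem is limited to simple arrangements. We expect it to hold for all arrangements, but the switch of Lemma~\ref{lem:switch} crosses only two wires at a time, and we have no replacement that sends many wires through one point. We also do not know whether $O(n)$ additional pseudolines always suffice, or whether the one vertex of high multiplicity can be avoided. The latter would give cubic partial cubes with all faces of bounded length; in our examples all but two faces have length at most ten.

Finally, the construction depends on bending the diagonal curves, and it does not decide whether there are infinitely many sporadic simplicial arrangements of straight lines. It does show that a proof of finiteness would have to use straightness in an essential way.

\raggedright
\end{document}
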